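\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}[1]{\|#1\|_{\mathbb T}}
\DeclareMathOperator{\sinc}{sinc}
\title{Universality of the number of zeros of random periodic signals with minimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N_n$ be the number of zeros over a period, counted as connected components, of the random signal
\[
S_n(t)=\sum_{k=1}^n a_k f(kt),
\]
where $f$ is continuous and $1$-periodic and the $a_k$ are i.i.d.\ with mean zero and variance one. We prove that $\E[N_n]/n$ tends to $\|f'\|_2/(\pi\sqrt3\,\|f\|_2)$ for every non-constant piecewise polynomial $f$ and every law of the coefficients. For the triangular wave the limit is $4/\pi$. This answers a question of Angst, Pautrel and Poly, whose theorem requires seven continuous derivatives and a third moment. For coefficients with a bounded density and $f(0)\neq0$, we determine the exact regularity needed: the same limit holds for all $f\in H^1$, and the limit is infinite for all other $f$. When $f$ is centered, both finite limits hold in $L^1$. For the square wave, by contrast, the mean number of sign changes has order $n^{3/2}$ and is not universal.
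\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

Counting the real zeros of a random linear combination of given functions is a classical problem in probability and in signal theory. With Gaussian coefficients, the mean number of zeros is an explicit integral \cite{Kac}. For other laws, above all discrete ones, there is no usable formula, and one asks whether the Gaussian answer remains correct to first order. This is the question of universality. For random trigonometric polynomials of degree $n$, the Gaussian asymptotics $2n/\sqrt3$ goes back to Dunnage \cite{Dunnage}, and its universality among centered i.i.d.\ coefficients of finite variance is due to Flasche \cite{Flasche}. See \cite{IKM,NV} for results at the microscopic scale.

\medskip

The proofs of these results use either complex analysis or derivatives of high order. The Gaussian formula, on the other hand, involves only one derivative. It is therefore natural to ask how much smoothness universality really requires. We study this question in a model introduced for that purpose by Angst and Poly \cite{AP}, in which the cosine is replaced by a general wave form.

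\medskip

Throughout, $\T=\R/\Z$, the function $f:\T\to\R$ is continuous and non-constant, and $(a_k)_{k\ge1}$ are i.i.d.\ real random variables with $\E[a_1]=0$ and $\E[a_1^2]=1$. We set
\begin{equation}\label{def.signal}
S_n(t):=\sum_{k=1}^n a_k f(kt),\qquad t\in\T,
\end{equation}
and we let $N_n$ be the number of connected components of $\{t\in\T: S_n(t)=0\}$. The constant predicted by the Gaussian case is
\[
\kappa_f:=\frac{1}{\pi\sqrt3}\,\frac{\|f'\|_2}{\|f\|_2},
\]
with the convention $\kappa_f=+\infty$ if $f$ is not in the Sobolev space $H^1(\T)$. We call $f$ centered if $\int_\T f=0$. The papers \cite{AP,APP} use the period $2\pi$, for which the factor $1/(\pi\sqrt3)$ becomes $2/\sqrt3$.

Angst and Poly \cite{AP} proved that the number of zeros in a window of size $1/n$ has a universal limit in distribution. They did so under several sets of hypotheses, one of which allows piecewise linear $f$. The result for a whole period is recent. Angst, Pautrel and Poly \cite{APP} showed that the mean number of zeros is asymptotic to $\kappa_f n$ when $\E|a_1|^3<\infty$ and $f$ is centered, piecewise polynomial and of class $C^7$ on $\T$. They raise the problem of obtaining the necessary estimates under minimal regularity. In a remark following their main theorem, they leave open the case that motivates the model, that of the triangular wave
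\[
f_\triangle(x)=1-4|x|,\qquad |x|\le 1/2 .
\]
Our first result settles this case.

\begin{thm}[Arbitrary coefficients, Theorem \ref{thm.pp} below]\label{main1}
Let $f$ be continuous, non-constant and piecewise polynomial, with finitely many pieces. Then, for every law of $a_1$ with mean zero and variance one,
\[
\lim_{n\to\infty}\frac{\E[N_n]}{n}=\kappa_f .
\]
If $f$ is centered, then $N_n/n\to\kappa_f$ in $L^1$. In particular, $N_n/n\to4/\pi$ in $L^1$ for the triangular wave.
\end{thm}

Compared with \cite{APP}, the seven derivatives and the third moment are removed, and the convergence of the mean is strengthened to a law of large numbers.

\begin{rem}
When the coefficients have atoms, an interval of zeros must be counted only once. Take $f=f_\triangle$, symmetric Bernoulli coefficients and $n$ divisible by $4$. The repeated pattern $+,-,-,+$ gives $\sum a_k=\sum ka_k=0$, so that $S_n$ vanishes on $[0,1/(2n)]$ with positive probability. The cardinality of the zero set then has infinite mean. If the law has no atom, the zero set of the triangular signal is almost surely finite, and $N_n$ is its cardinality. For every law, Theorem \ref{main1} remains true if one counts only the simple zeros.
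\end{rem}

For coefficients with a density, the polynomial structure is not needed, and the regularity threshold can be identified exactly.

\begin{thm}[Minimal regularity, Theorem \ref{thm.H1} below]\label{main2}
Suppose that $a_1$ has a bounded density. Then, for every continuous non-constant $f$ with $f(0)\ne0$,
\[
\lim_{n\to\infty}\frac{\E[N_n]}{n}=\kappa_f\in(0,+\infty].
\]
In particular, $\E[N_n]=O(n)$ as $n\to\infty$ if and only if $f\in H^1(\T)$. If $f\in H^1(\T)$ is centered, then $N_n/n\to\kappa_f$ in $L^1$.
\end{thm}

\begin{rem}
For discrete coefficients, even $C^\infty$ smoothness cannot replace the polynomial structure. Let $f(x)=1+e^{-1/x}\sin(1/x)$ for small $x>0$, and take symmetric Bernoulli coefficients. On the event $\sum a_k=0$ we have $e^{1/(nt)}S_n(t)=a_n\sin(1/(nt))+o(1)$ as $t\downarrow0$. Hence $\E[N_n]=\infty$ for all even $n$.

The condition $f(0)\neq0$ in Theorem \ref{main2} cannot simply be dropped either. If $f$ is Lipschitz and equals $x\sin(\log x)$ for small $x>0$, then $S_n(t)=t\operatorname{Im}\big(t^{i}\sum a_kk^{1+i}\big)$ for small $t>0$, and $N_n=\infty$ almost surely.
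\end{rem}

Our last result shows that continuity is essential in Theorem \ref{main1}. Jumps change the order of growth, and they destroy universality.

\begin{thm}[Square waves, Section \ref{sec.square} below]\label{main3}
In \eqref{def.signal}, take instead $f=1$ on $(0,1/2)$ and $f=-1$ on $(1/2,1)$. Suppose that $a_1$ is symmetric with a bounded density. Then the number $M_n$ of sign changes of $S_n$ on $\T$ satisfies
\[
\lim_{n\to\infty}\frac{\E[M_n]}{n^{3/2}}=\frac{6\sqrt2}{\pi^{5/2}}\sum_{m\ge1}\frac{2m+1}{m^2(m+1)^2}\,\E|a_1+\dots+a_m| ,
\]
and this limit depends on the law of $a_1$.
\end{thm}

Let us compare the method with earlier ones. To pass from local to global universality, one has to rule out rare windows containing very many zeros. The usual argument applies Rolle's theorem repeatedly: in such a window, either the signal is very small or a derivative of high order is very large. The two events are then estimated separately. For the triangular wave only one derivative is available, and it is discontinuous. Moreover, the deterministic bound on the number of zeros in a window of size $1/n$ is already of order $n$.

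We compare the zeros with the sign changes along a grid, as in \cite{EO,IM,Flasche}, but we make the comparison on Kac's counting integral \cite{Kac}. The error is then an increment of $S_n'$ multiplied by the indicator that $S_n$ is small. Splitting the coefficients into two groups allows us to multiply the estimates for these two factors, and this is why $H^1$ is enough. For discrete coefficients we also need a small ball estimate that beats the Littlewood--Offord bound $n^{-1/2}$ by more than a factor $n^{-1/2}$. We obtain it from Hal\'asz's method \cite{Halasz} and the distribution of the multiples $kt$ modulo one. This combination was used for bivariate trigonometric polynomials by Angst, Pham and Poly \cite{APhP}. Here it gives the bound $n^{-3/2}$, up to an arithmetic weight which we control on average.

\medskip

The paper is organized as follows. Section \ref{sec.local} treats the sign changes along a grid and yields all the lower bounds. Section \ref{sec.global} proves the matching upper bounds. Subsection \ref{sec.kac} contains the comparison inequality, and Subsection \ref{sec.density} deduces Theorem \ref{main2} from it. Subsection \ref{sec.sb} establishes the small ball estimate, and Subsection \ref{sec.end} completes the proof of Theorem \ref{main1}. Section \ref{sec.square} deals with the square wave.

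We write $\dist{x}$ for the distance from $x$ to $\Z$, $|A|$ for the Lebesgue measure of $A$, and $\sinc x=\sin(x)/x$. The letter $C$ denotes constants which depend only on $f$ and on the law of $a_1$. Any further dependence is shown by a subscript.

\section{Local universality}\label{sec.local}

In this section $f$ is only assumed to be continuous and non-constant.

\subsection{A limit Gaussian process}

For $s\in\R$, set
\[
\rho(s):=\int_0^1\!\!\int_\T f(x)f(x+us)\,dx\,du=\sum_{j\in\Z}|\hat f(j)|^2\sinc(2\pi js).
\]
The stationary Gaussian process with covariance $\rho$ is the local limit identified in \cite{AP}. We include the short proof, since we need it for continuous $f$ and for two windows at once.

\begin{prop}\label{prop.clt}
If $t$ is irrational, the finite dimensional marginals of $\big(n^{-1/2}S_n(t+s/n)\big)_{s\in\R}$ converge to those of the centered stationary Gaussian process with covariance $\rho$. If $f$ is centered and $1,t,t'$ are linearly independent over $\mathbb Q$, the marginals at $t$ and at $t'$ converge jointly to those of two independent copies of this process.
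\end{prop}

\begin{proof}
Weyl's theorem, applied to the blocks $un<k\le vn$, shows that the points $(kt,k/n)$, $1\le k\le n$, equidistribute in $\T\times[0,1]$. Therefore
\[
\frac1n\sum_{k=1}^n f\Big(kt+\frac{ks}{n}\Big)f\Big(kt+\frac{ks'}n\Big)\longrightarrow\rho(s'-s).
\]
In the second case, the points $(kt,kt',k/n)$ equidistribute in $\T^2\times[0,1]$, so the covariances between the two windows tend to $(\int_\T f)^2=0$. The coefficients are i.i.d.\ and their weights are $O(n^{-1/2})$. Lindeberg's theorem thus applies to every linear combination of marginals.
\end{proof}

\subsection{Sign changes along a grid}

From now on, $h$ ranges over $\{1/2,1/3,\dots\}$. For $\theta\in\T$, the grid $\theta+(h/n)\Z$ cuts $\T$ into $n/h$ closed cells. Let $W_n(\theta)$ be the number of cells $[\alpha,\beta]$ with $S_n(\alpha)S_n(\beta)<0$, and set
\[
V_n(h):=\frac1n\int_\T W_n(\theta)\,d\theta=\frac1h\int_\T\one_{\{S_n(t)S_n(t+h/n)<0\}}\,dt .
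\]
Each cell counted by $W_n(\theta)$ contains a component of the zero set in its interior. Hence
\begin{equation}\label{eq.lower}
N_n\ge nV_n(h).
\end{equation}

\begin{prop}\label{prop.grid}
Let $\kappa(h):=\frac1{\pi h}\arccos\frac{\rho(h)}{\rho(0)}$. Then $\E[V_n(h)]\to\kappa(h)$ as $n\to\infty$, and $V_n(h)\to\kappa(h)$ in $L^2$ if $f$ is centered. Moreover, $\kappa(h)\to\kappa_f$ as $h\to0$.
\end{prop}

\begin{proof}
Two centered jointly Gaussian variables with positive variances and correlation $c$ have a negative product with probability $\pi^{-1}\arccos c$, and a zero product with probability $0$. Proposition \ref{prop.clt} and dominated convergence in $t$ give $\E[V_n(h)]\to\kappa(h)$. For centered $f$, the same argument in $(t,t')$ gives $\E[V_n(h)^2]\to\kappa(h)^2$.

Next, $0\le1-\sinc x\le x^2/6$, and $1-\sinc x\sim x^2/6$ at the origin. We use dominated convergence if $f\in H^1$, and Fatou's lemma otherwise, to get
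\[
\lim_{h\to0}\frac{\rho(0)-\rho(h)}{h^2}=\frac16\sum_{j}(2\pi j)^2|\hat f(j)|^2\in(0,+\infty].
\]
The last claim follows, because $\rho$ is continuous, $\rho(0)=\|f\|_2^2$ and $\arccos(1-y)\sim\sqrt{2y}$ as $y\downarrow0$.
\end{proof}

\begin{cor}\label{cor.red}
We always have $\liminf_n\E[N_n]/n\ge\kappa_f$. Suppose that $f\in H^1(\T)$ and that
\begin{equation}\label{eq.goal}
\limsup_{n\to\infty}\frac{\E[N_n]}n\le\kappa_f .
\end{equation}
Then $\E[N_n]/n\to\kappa_f$, and $N_n/n\to\kappa_f$ in $L^1$ if $f$ is centered.
\end{cor}

\begin{proof}
The lower bound follows from \eqref{eq.lower} and Proposition \ref{prop.grid}. By \eqref{eq.lower} again,
\[
\E\Big|\frac{N_n}n-\kappa_f\Big|\le\Big(\frac{\E[N_n]}n-\E[V_n(h)]\Big)+\E|V_n(h)-\kappa(h)|+|\kappa(h)-\kappa_f| .
\]
If \eqref{eq.goal} holds and $f$ is centered, the upper limit of the right-hand side is at most $2|\kappa(h)-\kappa_f|$. Now let $h\to0$.
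\end{proof}

\section{Global universality}\label{sec.global}

It remains to prove \eqref{eq.goal} in the settings of Theorems \ref{main1} and \ref{main2}.

\subsection{Control of the Kac integral}\label{sec.kac}

For an absolutely continuous function $g$, a Borel set $U$ and $\delta>0$, the Kac integral is
\[
K_\delta(g,U):=\frac1{2\delta}\int_U|g'(t)|\,\one_{\{|g(t)|<\delta\}}\,dt .
\]

\subsubsection{A deterministic inequality}

\begin{lem}\label{lem.det}
Let $g$ be absolutely continuous on $I=[\alpha,\beta]$. For every $\mu\in\R$,
\[
K_\delta(g,I)\le b_I+\frac1\delta\int_I|g'(t)-\mu|\,\one_{\{|g(t)|<\delta\}}\,dt ,
\]
where $b_I\le1$ and $b_I\le\one_{\{g(\alpha)g(\beta)<0\}}+\frac12\one_{\{|g(\alpha)|<\delta\}}+\frac12\one_{\{|g(\beta)|<\delta\}}$.
\end{lem}

\begin{proof}
Choose $\varepsilon=\pm1$ with $\varepsilon\mu\ge0$. Every real $x$ satisfies $|x|\le\varepsilon x+2|x-\mu|$. Indeed, this is clear if $\varepsilon x\ge0$, and otherwise $|x|\le|x-\mu|$. Apply it to $x=g'(t)$ and integrate over $\{|g|<\delta\}$. With $\chi(y):=\max(-\delta,\min(y,\delta))$, the chain rule gives
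\begin{equation}\label{eq.chain}
\int_I g'\,\one_{\{|g|<\delta\}}=\chi(g(\beta))-\chi(g(\alpha)).
\end{equation}
The inequality thus holds with $b_I:=|\chi(g(\beta))-\chi(g(\alpha))|/(2\delta)\le1$. If $g(\alpha)g(\beta)\ge0$, then $b_I\le1/2$, and $b_I=0$ when both values have modulus at least $\delta$.
\end{proof}

\subsubsection{Splitting the coefficients}

The concentration function of a random variable $X$ is $Q(X,\delta):=\sup_x\PP(|X-x|\le\delta)$. It does not increase when an independent variable is added to $X$. For $A\subset\{1,\dots,n\}$, write $S_A(t):=\sum_{k\in A}a_kf(kt)$, and define
\[
Q_n^*(t,\delta):=\min_{A\subset\{1,\dots,n\}}\max\big\{Q(S_A(t),\delta),\,Q(S_{A^c}(t),\delta)\big\}.
\]
In particular $\PP(|S_n(t)|\le\delta)\le Q_n^*(t,\delta)$. The next lemma says that $Q_n^*$ lets us treat $S_n(t)$ as if it were independent of any seminorm of the coefficients.

\begin{lem}\label{lem.split}
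Let $Y=\mathcal Y(a_1,\dots,a_n)$, where $\mathcal Y$ is a seminorm on $\R^n$. Then
\[
\E\big[Y\,\one_{\{|S_n(t)|\le\delta\}}\big]\le2\,Q_n^*(t,\delta)\,\E[Y],
\qquad
\PP\big(|S_n(t)|\le\delta+Y\big)\le4\,Q_n^*(t,\delta)\Big(1+\frac{\E[Y]}\delta\Big).
\]
\end{lem}

\begin{proof}
Let $A_1$ attain the minimum, let $A_2=A_1^c$, and put $Y_i:=\mathcal Y\big((a_k\one_{k\in A_i})_k\big)$. Then $Y\le Y_1+Y_2$. Since the coefficients are independent and centered, Jensen's inequality gives $\E[Y_i]\le\E[Y]$.

Conditionally on $(a_k)_{k\in A_i}$, the variable $Y_i$ is fixed, and $S_n(t)$ falls in any given interval of length $2\delta$ with probability at most $Q_n^*(t,\delta)$. This proves the first inequality. For the second, note that $|S_n(t)|\le\delta+Y$ implies $|S_n(t)|\le\delta+2Y_i$ for some $i$. The interval $[-\delta-2Y_i,\delta+2Y_i]$ is covered by at most $2+2Y_i/\delta$ intervals of length $2\delta$, and we condition in the same way.
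\end{proof}

\subsubsection{The comparison inequality}

If $f\in H^1(\T)$ and $f'\in L^p(\T)$ with $2\le p<\infty$, set
\[
\omega_p(h):=\sup_{|y|\le h}\|f'-f'(\cdot-y)\|_p .
\]
This tends to $0$ with $h$, by continuity of translations in $L^p$.

\begin{prop}\label{prop.comp}
Let $f\in H^1(\T)$ with $f'\in L^p(\T)$, where $2\le p<\infty$, and let $p'$ be the conjugate exponent. Let $U$ be either a union of at most $L$ disjoint closed arcs, or $\T$, in which case we put $L=0$. Let $\delta>0$, and let $w\in L^{p'}(\T)$ be a non-negative function such that
\[
Q_n^*(t,\delta)\le w(t)\,\frac{\delta}{\sqrt n}\qquad\text{for all }t\in U .
\]
Then
\[
\frac{\E[K_\delta(S_n,U)]}n\le\E[V_n(h)]+\|w\|_{p'}\Big(2\,\omega_p(h)+\frac{\delta}{h\sqrt n}\Big)+\frac{2L}n .
\]
\end{prop}

\begin{proof}
Fix a real-valued Borel version of $f'$, so that $S_n'(t)=\sum_k ka_kf'(kt)$ is defined everywhere. The grid $\theta+(h/n)\Z$ cuts $U$ into full cells and at most $2L$ parts of cells. On each of them we apply Lemma \ref{lem.det}, taking for $\mu$ the value of $S_n'$ at the left end of the cell. We use the second bound on $b_I$ for full cells, and $b_I\le1$ for the others.

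We then sum, and average over $\theta$. For fixed $t$, the left end of the cell containing $t$ is $t-s/n$, with $s$ uniform in $[0,h)$. This yields
\begin{align*}
K_\delta(S_n,U)\le{}& nV_n(h)+2L+\frac nh\int_U\one_{\{|S_n(t)|<\delta\}}\,dt\\
&+\frac1{\delta h}\int_0^h\!\!\int_U\big|S_n'(t)-S_n'(t-s/n)\big|\,\one_{\{|S_n(t)|<\delta\}}\,dt\,ds .
\end{align*}
The third term has expectation at most $\sqrt n\,\delta\|w\|_1/h$, and $\|w\|_1\le\|w\|_{p'}$. For the fourth, put
\[
\sigma(t,s)^2:=\frac1n\sum_{k=1}^n\big|f'(kt)-f'(kt-ks/n)\big|^2 .
\]
The variable $Y=|S_n'(t)-S_n'(t-s/n)|$ is a seminorm of the coefficients, and $\E[Y]\le\E[Y^2]^{1/2}\le n^{3/2}\sigma(t,s)$. By Lemma \ref{lem.split}, the fourth term has expectation at most
\[
\frac{2n}{h}\int_0^h\!\!\int_\T w(t)\,\sigma(t,s)\,dt\,ds .
\]
Since $p\ge2$ and each map $t\mapsto kt$ preserves Lebesgue measure, Jensen's inequality gives $\|\sigma(\cdot,s)\|_p\le\omega_p(h)$ for $0\le s\le h$. We conclude by H\"older's inequality.
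\end{proof}

\subsection{The case of a bounded density}\label{sec.density}

\begin{thm}\label{thm.H1}
If $a_1$ has a bounded density and $f(0)\ne0$, then $\E[N_n]/n\to\kappa_f$. If in addition $f\in H^1(\T)$ is centered, then $N_n/n\to\kappa_f$ in $L^1$.
\end{thm}

\begin{proof}
By Corollary \ref{cor.red}, we may assume that $f\in H^1(\T)$, and it suffices to prove \eqref{eq.goal}. Choose $\gamma>0$ and an integer $M$ such that $|f(x)|\ge\gamma$ whenever $\dist x\le1/M$. For any $t$, some arc of length $1/M$ contains at least $n/M$ terms of the sequence $0,t,\dots,nt$. Subtracting the smallest of their indices, we find that
\begin{equation}\label{eq.dir}
\#\{1\le k\le n:\ |f(kt)|\ge\gamma\}\ge n/M-1\qquad\text{for all }t\in\T .
\end{equation}

Let $\phi$ be the characteristic function of $a_1$. It belongs to $L^2(\R)$, it satisfies $|\phi(u)|\le e^{-u^2/4}$ near $0$, and $|\phi|$ is bounded away from $1$ elsewhere. Hence $\int|\phi|^m\le C/\sqrt m$ for $m\ge2$. Let $v_1,\dots,v_m$ have modulus at least $\gamma$. By Fourier inversion and H\"older's inequality, the density of $\sum a_kv_k$ is at most
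\[
\prod_{k=1}^m\Big(\int_\R|\phi(uv_k)|^m\,du\Big)^{1/m}\le\frac{C}{\gamma\sqrt m}.
\]
Splitting the indices in \eqref{eq.dir} into two halves, we get $Q_n^*(t,\delta)\le C\delta/\sqrt n$ for all $t$, all $\delta>0$ and all large $n$. Proposition \ref{prop.comp}, with $U=\T$ and $p=2$, now gives
\begin{equation}\label{eq.Kdens}
\limsup_{\delta\to0}\frac{\E[K_\delta(S_n,\T)]}n\le\E[V_n(h)]+C\omega_2(h).
\end{equation}

We claim that, for large $n$, almost surely $S_n$ takes both signs in every neighborhood of each of its zeros. Let $I$ be a closed arc with rational ends. The set $\mathcal C_I$ of vectors $a\in\R^n$ such that $\sum a_kf(kt)\ge0$ on $I$ is convex. Suppose that $a\in\mathcal C_I$ and that this sum vanishes at some $t_0\in I$. The vector $(f(kt_0))_k$ is non-zero by \eqref{eq.dir}, so $a$ lies on the boundary of $\mathcal C_I$. This boundary is Lebesgue negligible, as is that of $-\mathcal C_I$, and the claim follows.

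Given finitely many zeros, surround them by disjoint arcs. By the claim and \eqref{eq.chain}, each arc contributes at least $1$ to the Kac integral once $\delta$ is small. Thus $N_n\le\liminf_{\delta\to0}K_\delta(S_n,\T)$ almost surely. Fatou's lemma and \eqref{eq.Kdens} give $\E[N_n]/n\le\E[V_n(h)]+C\omega_2(h)$. Letting $n\to\infty$ and then $h\to0$ proves \eqref{eq.goal}.
\end{proof}

\subsection{Small ball estimate}\label{sec.sb}

For a discrete law we can no longer let $\delta$ tend to $0$. We shall stop at $\delta$ of order $1/n$. In this subsection and the next, the law of $a_1$ is arbitrary and $f$ is piecewise polynomial. We fix $D\ge1$ and a non-empty finite set $X\subset\T$ with the following property. On each component of $\T\setminus X$, the function $f$ is a polynomial of degree at most $D$, and either $f$ is constant or $ff'$ has no zero. The union of the components of the second kind is denoted by $G$. It is not empty.

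\subsubsection{An inequality of Hal\'asz}

The following lemma is a one-dimensional form of an inequality of Hal\'asz \cite{Halasz}. We prove it by his level set method.

\begin{lem}\label{lem.halasz}
There is a constant $C_0$, depending only on the law of $a_1$, with the following property. If $\delta>0$ and the real numbers $v_1,\dots,v_m$ have modulus at least $C_0\delta$, then
\[
Q\Big(\sum_{k=1}^m a_kv_k,\delta\Big)\le C_0\,m^{-5/2}R,\qquad\text{where } R:=\#\{(i,j):|v_i-v_j|\le\delta\}.
\]
\end{lem}

\begin{proof}
Choose $B\ge1$ such that the event $\{B^{-1}\le|a_1-a_2|\le B\}$ has probability $2c>0$. Let $\nu$ be the law of $|a_1-a_2|$ given this event. Set $F(z):=\sum_ke^{izv_k}$ and
\[
\psi(u)^2:=\frac12\sum_{k=1}^m\int|1-e^{iuyv_k}|^2\,d\nu(y)=m-\int\operatorname{Re}F(uy)\,d\nu(y).
\]
The function $\psi\ge0$ is continuous, even and subadditive, with $\psi(0)=0$. The characteristic function $\phi$ of $a_1$ satisfies
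\[
|\phi(x)|\le\exp\Big(-\frac{1-|\phi(x)|^2}2\Big)\le\exp\Big(-c\int(1-\cos xy)\,d\nu(y)\Big).
\]
Esseen's inequality \cite{Esseen} states that $Q(Z,\delta)\le C\delta\int_{-1/\delta}^{1/\delta}|\E[e^{iuZ}]|\,du$ for every real random variable $Z$, with an absolute constant. Writing $T_s:=\{|u|\le1/\delta:\psi(u)\le s\}$, we obtain
\begin{equation}\label{eq.esseen}
Q\Big(\sum a_kv_k,\delta\Big)\le C\delta\int_{-1/\delta}^{1/\delta}e^{-c\psi(u)^2}du=C\delta\int_0^\infty|T_s|\,2cs\,e^{-cs^2}ds .
\end{equation}

Put $H:=\sqrt{m/2}$ and $\Lambda:=\{|u|\le2/\delta:\psi(u)\le H\}$. We first bound $|\Lambda|$. With $T:=2B/\delta$, the Fej\'er kernel gives
\[
\int_{-T}^T|F(z)|^2dz\le2\int_\R|F(z)|^2\sinc^2\Big(\frac z{2T}\Big)dz=4\pi T\sum_{i,j}\big(1-T|v_i-v_j|\big)_+\le4\pi TR .
\]
Hence $\int_{|u|\le2/\delta}|F(uy)|^2du\le CR/\delta$ for all $y\in[B^{-1},B]$. On $\Lambda$ we have $\int|F(uy)|^2d\nu(y)\ge m^2/4$. It follows that
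\begin{equation}\label{eq.Lambda}
|\Lambda|\le\frac{CR}{\delta m^2}.
\end{equation}

Next we pack translates of $T_s$ into $\Lambda$. If $C_0\ge2B$, then $|yv_k|/\delta\ge2$ on the support of $\nu$, so that
\[
\delta\int_0^{1/\delta}\psi(u)^2du=m-\sum_k\int\sinc(yv_k/\delta)\,d\nu(y)\ge H^2 .
\]
Thus $\psi$ takes every value of $[0,H]$ on $[0,1/\delta]$. Let $0<s\le H$. There are at least $H/(4s)$ integers $j\ge0$ with $(3j+1)s\le H$. For each of them, pick $u_j\in[0,1/\delta]$ with $\psi(u_j)=3js$. By subadditivity, $|\psi-3js|\le s$ on $u_j+T_s$. These translates are therefore disjoint subsets of $\Lambda$, and $|T_s|\le4s|\Lambda|/H$.

For $s>H$ we use $|T_s|\le2/\delta$. By \eqref{eq.Lambda}, the right-hand side of \eqref{eq.esseen} is at most $CRm^{-5/2}+Ce^{-cm/2}$. Since $R\ge1$, the second term can be absorbed into the first.
\end{proof}

\subsubsection{Arithmetic considerations}

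For the weights $f(kt)$, the number $R$ will be controlled by
\[
r_n(t):=\#\Big\{0\le d\le n:\ \dist{dt}<\frac1{2n}\Big\}.
\]
We need to average this function over $\T$, and also over the finite set
\[
\mathcal B_n:=\{t\in\T:n^2t=0\}\cup\{t\in\T:\ kt\in X\text{ for some }1\le k\le n\},
\]
which contains all the corners of $S_n$.

\begin{lem}\label{lem.r}
For $n\ge2$, we have $\|r_n\|_{3/2}\le C$ and $\sum_{t\in\mathcal B_n}r_n(t)\le Cn^2\log n$.
\end{lem}

\begin{proof}
Let $\ell\ge1$ be an integer, and let $t\in[0,1)$ satisfy $r_n(t)>\ell$. There are integers $1\le d_1<\dots<d_\ell\le n$ and $p_1,\dots,p_\ell$ with $|d_it-p_i|<1/(2n)$. Then
\[
|d_ip_j-d_jp_i|=|d_j(d_it-p_i)-d_i(d_jt-p_j)|<1 ,
\]
so all the fractions $p_i/d_i$ equal the same reduced fraction $p/q$. The $d_i$ are distinct multiples of $q$, whence $d_\ell\ge\ell q$. Consequently $q\le n/\ell$ and $\dist{qt}<1/(2n\ell)$. Summing over $q$ gives $|\{r_n>\ell\}|\le\ell^{-2}$, which proves the first bound.

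For $k,d\ge1$ and $x\in\T$, the map $t\mapsto dt$ sends the $k$ solutions of $kt=x$ onto $k/\gcd(d,k)$ equally spaced points, each attained $\gcd(d,k)$ times. At most $k/n+\gcd(d,k)$ of these solutions therefore satisfy $\dist{dt}<1/(2n)$. Adding the term $d=0$, we get
\[
\sum_{t:\,kt=x}r_n(t)\le2k+\sum_{d=1}^n\gcd(d,k).
\]
For $k=n^2$, this is at most $3n^2$. For the other points of $\mathcal B_n$, we sum over $x\in X$ and $k\le n$, and use $\sum_{d,k\le n}\gcd(d,k)\le\sum_{g\le n}g\,(n/g)^2\le n^2(1+\log n)$.
\end{proof}

\subsubsection{The exceptional arcs}

Given $n$ and $\gamma>0$, we say that $t\in\T$ is \emph{$\gamma$-good} if there is an arc $J$ such that
\[
|f(x)|\ge\gamma\quad\text{and}\quad|f(x)-f(y)|\ge\gamma\dist{x-y}\qquad\text{for all }x,y\in J,
\]
and such that $kt\in J$ for at least $\gamma n$ indices $1\le k\le n$. Every compact arc $J\subset G$ satisfies the two displayed conditions for small $\gamma$. The next lemma confines the points that are not good to a region where $S_n$ has few polynomial pieces.

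\begin{lem}\label{lem.exc}
There are constants $L,\eta_0>0$, depending only on $f$, with the following property. For each $\eta\in(0,\eta_0)$ there is $\gamma>0$ such that, for all large $n$, one can find a non-empty union $E_n$ of at most $L$ open arcs with disjoint closures for which:
\begin{itemize}
\item[(i)] every $t\notin E_n$ is $\gamma$-good;
\item[(ii)] $\overline{E_n}$ is a union of at most $L(\eta n+1)$ closed arcs, on each of which all the functions $t\mapsto f(kt)$, $1\le k\le n$, are polynomials of degree at most $D$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a compact arc $J_0\subset G$ of positive length. By uniform approximation, there is a real trigonometric polynomial $\Phi\le\one_{J_0}$ with mean $2\gamma_0>0$. Let $q_0\ge1$ bound its degree. Summing geometric series, we get
\[
\#\{k\le n:kt\in J_0\}\ge\sum_{k=1}^n\Phi(kt)\ge2\gamma_0n-\sum_{j=1}^{q_0}\frac{|\hat\Phi(j)|}{\dist{jt}} .
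\]
So there is $L_0$ such that this count is at least $\gamma_0n$, unless $t=\tau+s/n$ with $|s|\le L_0$ and $\tau=p/q$ a reduced fraction with $q\le q_0$. There are finitely many such $\tau$ in $\T$. We fix one of them and treat $s\ge0$, the case $s\le0$ being symmetric.

Set
\[
s_*:=\inf\{s>0:\ (q^{-1}\Z+s)\cap G\ne\emptyset\}.
\]
Then $f$ is constant on $x+[0,s_*]$ for each $x\in q^{-1}\Z$. Since $G$ is a finite union of open arcs and $X$ is finite, we can choose $x_*\in q^{-1}\Z$ and $\eta_0\in(0,1)$ such that
\[
x_*+(s_*,s_*+\eta_0]\subset G\qquad\text{and}\qquad\big(q^{-1}\Z+(0,\eta_0]\big)\cap X=\emptyset .
\]
Given $\eta<\eta_0$, we put in $E_n$ the points $\tau+s/n$ with $0\le s<s_*+\eta$. Together with their counterparts for $s\le0$, they form an open arc around $\tau$. For large $n$, these arcs have disjoint closures.

To prove (i), let $t=\tau+s/n$ with $s_*+\eta\le s\le L_0$. The point $kt$ lies in the compact arc $x_*+[s_*+\eta/2,s_*+\eta]\subset G$ as soon as
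\[
k\tau=x_*\ \text{ in }\T\qquad\text{and}\qquad\frac{s_*+\eta/2}{s}\,n\le k\le\frac{s_*+\eta}{s}\,n .
\]
The first condition defines a residue class modulo $q$. The second defines a subinterval of $(0,n]$ of length at least $\eta n/(2L_0)$. There are thus at least $\eta n/(2L_0q)-1$ such indices. Only finitely many compact arcs of $G$ have been used, and they do not depend on $n$. This gives (i).

To prove (ii), note that all the functions $s\mapsto f(k\tau+ks/n)$ are constant on $[0,s_*]$. If $s_*=0$, they are polynomials on $[0,\eta]$ by the choice of $\eta_0$. If $s_*>0$, those with $k\le ns_*/(s_*+\eta)$ remain constant on $[s_*,s_*+\eta]$. At most $\eta n/s_*+1$ indices are left. For each of them, $k\tau+ks/n$ runs through an arc of length at most $\eta<1$, so it meets $X$ at most $\#X$ times. Cutting at these points gives (ii).
\end{proof}

\subsubsection{Synthesis}

\begin{prop}\label{prop.sb}
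Let $\gamma>0$ and $\delta_n:=\gamma/(3n)$. For all large $n$ and every $\gamma$-good point $t$,
\[
Q_n^*(t,\delta_n)\le C_\gamma\,n^{-3/2}\,r_n(t).
\]
\end{prop}

\begin{proof}
Let $J$ be an arc as in the definition of a good point. Split $\{k\le n:kt\in J\}$ into two sets $A_1,A_2$, each with at least $\gamma n/3$ elements. Fix one of them, of cardinality $m$, and put $v_k=f(kt)$ for $k$ in this set. For large $n$ we have $|v_k|\ge\gamma\ge C_0\delta_n$.

If $|v_i-v_j|\le\delta_n$, then $\dist{(i-j)t}\le\delta_n/\gamma<1/(2n)$. Hence $R\le2m\,r_n(t)$, and Lemma \ref{lem.halasz} bounds both $Q(S_{A_1}(t),\delta_n)$ and $Q(S_{A_2}(t),\delta_n)$ by $C_\gamma n^{-3/2}r_n(t)$. Since $A_2\subset A_1^c$, the choice $A=A_1$ proves the proposition.
\end{proof}

\subsection{End of the proof}\label{sec.end}

We call a zero of $S_n$ simple if $S_n$ has a non-zero derivative there.

\begin{thm}\label{thm.pp}
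Let $f$ be continuous, non-constant and piecewise polynomial. Then $\E[N_n]/n\to\kappa_f$, and $N_n/n\to\kappa_f$ in $L^1$ if $f$ is centered. The same holds for the number of simple zeros.
\end{thm}

\begin{proof}
Fix $\eta\in(0,\eta_0)$, and take $\gamma$ and $E_n$ from Lemma \ref{lem.exc}. Put $U_n:=\T\setminus E_n$ and $\delta_n:=\gamma/(3n)$. The points of $\mathcal B_n$ cut $U_n$ into closed arcs of length at most $n^{-2}$, which we call pieces. On each piece, $S_n$ is a polynomial of degree at most $D$.

Call a piece $P$ regular if $|S_n|>\delta_n$ at both its ends and at every interior zero of $S_n'$. On a regular piece, each component of $\{|S_n|<\delta_n\}$ is an interval on which $S_n'$ does not vanish and $S_n$ runs between $-\delta_n$ and $\delta_n$. So the zeros in $P$ are simple, and there are exactly $K_{\delta_n}(S_n,P)$ of them.

Let $Z_n$ be the number of irregular pieces. On an arc, the zero set of a polynomial of degree at most $D$ has at most $D$ components, even if the polynomial is zero. By Lemma \ref{lem.exc}(ii),
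\begin{equation}\label{eq.decomp}
N_n\le K_{\delta_n}(S_n,U_n)+DZ_n+DL(\eta n+1).
\end{equation}
Moreover, the last two terms bound the number of components that are not simple zeros.

We first estimate $Z_n$. For a piece $P$, set $Y_P:=|P|\int_P|S_n''|$. This is a seminorm of the coefficients. Since $\E|S_n''(t)|\le Cn^{5/2}$ in the interior of $P$, we have $\E[Y_P]\le Cn^{-3/2}\le C_\gamma\delta_n$. If $S_n'$ vanishes at an interior point $t_0$ of $P$, then $|S_n-S_n(t_0)|\le Y_P$ on $P$. Every irregular piece therefore has an end $t$ with $|S_n(t)|\le\delta_n+Y_P$. Each end is $\gamma$-good, so Lemma \ref{lem.split} and Proposition \ref{prop.sb} give
\[
\PP\big(|S_n(t)|\le\delta_n+Y_P\big)\le C_\gamma\,n^{-3/2}r_n(t).
\]
A point of $\mathcal B_n$ is an end of at most two pieces, and at most $2L$ pieces have an end outside $\mathcal B_n$. By Lemma \ref{lem.r},
\begin{equation}\label{eq.Z}
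\E[Z_n]\le2L+C_\gamma n^{-3/2}\sum_{t\in\mathcal B_n}r_n(t)\le C_\gamma\sqrt n\log n .
\end{equation}

We now turn to the Kac integral. As $\delta_n/\sqrt n=\gamma n^{-3/2}/3$, Proposition \ref{prop.sb} shows that the hypothesis of Proposition \ref{prop.comp} holds on $U_n$ with $w=C_\gamma r_n$. The derivative $f'$ is bounded, so we may take $p=3$. Then $\|w\|_{3/2}\le C_\gamma$ by Lemma \ref{lem.r}. Together with Proposition \ref{prop.grid}, this gives
\begin{equation}\label{eq.Kpp}
\limsup_{n\to\infty}\frac{\E[K_{\delta_n}(S_n,U_n)]}n\le\kappa(h)+C_\gamma\,\omega_3(h).
\end{equation}

Combining \eqref{eq.decomp}, \eqref{eq.Z} and \eqref{eq.Kpp}, we obtain
\[
\limsup_{n\to\infty}\frac{\E[N_n]}n\le\kappa(h)+C_\gamma\,\omega_3(h)+DL\eta .
\]
Here $\gamma$ depends on $\eta$ but not on $h$, while $D$ and $L$ depend only on $f$. Letting first $h\to0$ and then $\eta\to0$ proves \eqref{eq.goal}, and Corollary \ref{cor.red} gives the assertions about $N_n$. Finally, by \eqref{eq.Z} and since $\eta$ is arbitrary, the mean number of components that are not simple zeros is $o(n)$.
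\end{proof}

The triangular wave is centered, with $\|f_\triangle'\|_2=4$ and $\|f_\triangle\|_2=1/\sqrt3$. Hence $\kappa_{f_\triangle}=4/\pi$, and Theorem \ref{main1} is proved.

\section{Non-universality for square waves}\label{sec.square}

We finish with the proof of Theorem \ref{main3}. Write $\Sigma_m:=a_1+\dots+a_m$. We use Gnedenko's local limit theorem \cite{GK}: if $a_1$ has mean zero, variance one and a bounded density, then the density of $\Sigma_m/\sqrt m$ converges uniformly to the standard Gaussian density.

\begin{proof}[Proof of Theorem \ref{main3}]
The signal $S_n$ is a step function, and almost surely none of its steps has the value zero. Its possible jumps are the points $t=p/(2q)$ with $1\le q\le n$, $0\le p<2q$ and $\gcd(p,q)=1$. For each $q$ there are $2\varphi(q)$ of them, where $\varphi$ is Euler's function.

At such a point, the terms that jump are those with $q\mid k$, and their number is $m=\lfloor n/q\rfloor$. The one-sided limits of $S_n$ are $A+B$ and $A-B$, where $B$ collects these terms and $A$ the others. The variables $A$ and $B$ are independent and, by symmetry, distributed as $\Sigma_{n-m}$ and $\Sigma_m$. A sign change occurs with probability $p_{n,m}:=\PP(|A|<|B|)$, so that
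\[
\E[M_n]=\sum_{q=1}^n2\varphi(q)\,p_{n,\lfloor n/q\rfloor}.
\]

For $m\le n/2$, the density of $A$ is at most $C/\sqrt n$. Hence $p_{n,m}\le C\sqrt{m/n}$, and this bound is trivial for $m>n/2$. The terms with $m\ge m_0$ thus contribute at most
\[
C\sum_{q\le n/m_0}\sqrt q\le C(n/m_0)^{3/2}.
\]
For fixed $m$, the local limit theorem and dominated convergence give $\sqrt n\,p_{n,m}\to\sqrt{2/\pi}\,\E|\Sigma_m|$. Since $\sum_{q\le x}\varphi(q)\sim3x^2/\pi^2$, the number of jump points with this value of $m$ is asymptotic to
\[
\frac{6n^2}{\pi^2}\Big(\frac1{m^2}-\frac1{(m+1)^2}\Big).
\]
Letting $n\to\infty$ and then $m_0\to\infty$ yields the stated limit.

This limit is positive. Since $\E|\Sigma_m|\le\min(m\,\E|a_1|,\sqrt m)$, it tends to zero along any sequence of laws for which $\E|a_1|\to0$. Such sequences exist among symmetric laws with variance one and bounded density, for instance among mixtures of two centered Gaussians. The limit therefore depends on the law.
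\end{proof}

\begin{thebibliography}{APP26}

\bibitem[AP22]{AP}
J.~Angst and G.~Poly.
\newblock On the zeros of non-analytic random periodic signals.
\newblock {\em Int. Math. Res. Not. IMRN}, (7):4931--4968, 2022.

\bibitem[APP18]{APhP}
J.~Angst, V.-H. Pham, and G.~Poly.
\newblock Universality of the nodal length of bivariate random trigonometric polynomials.
\newblock {\em Trans. Amer. Math. Soc.}, 370(12):8331--8357, 2018.

\bibitem[APP26]{APP}
J.~Angst, T.~Pautrel, and G.~Poly.
\newblock Global universality of the expected number of zeros of non-analytic random signals.
\newblock {\em arXiv preprint arXiv:2609.01007}, 2026.

\bibitem[Dun66]{Dunnage}
J.~E.~A. Dunnage.
\newblock The number of real zeros of a random trigonometric polynomial.
\newblock {\em Proc. London Math. Soc. (3)}, 16:53--84, 1966.

\bibitem[EO56]{EO}
P.~Erd\H{o}s and A.~C. Offord.
\newblock On the number of real roots of a random algebraic equation.
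\newblock {\em Proc. London Math. Soc. (3)}, 6:139--160, 1956.

\bibitem[Ess66]{Esseen}
C.-G. Esseen.
\newblock On the Kolmogorov--Rogozin inequality for the concentration function.
\newblock {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 5:210--216, 1966.

\bibitem[Fla17]{Flasche}
H.~Flasche.
\newblock Expected number of real roots of random trigonometric polynomials.
\newblock {\em Stochastic Process. Appl.}, 127(12):3928--3942, 2017.

\bibitem[GK54]{GK}
B.~V. Gnedenko and A.~N. Kolmogorov.
\newblock {\em Limit distributions for sums of independent random variables}.
\newblock Addison-Wesley, Cambridge, MA, 1954.

\bibitem[Hal77]{Halasz}
G.~Hal\'asz.
\newblock Estimates for the concentration function of combinatorial number theory and probability.
\newblock {\em Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem[IKM16]{IKM}
A.~Iksanov, Z.~Kabluchko, and A.~Marynych.
\newblock Local universality for real roots of random trigonometric polynomials.
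\newblock {\em Electron. J. Probab.}, 21, paper no.~63, 2016.

\bibitem[IM71]{IM}
I.~A. Ibragimov and N.~B. Maslova.
\newblock On the expected number of real zeros of random polynomials. I. Coefficients with zero means.
\newblock {\em Theory Probab. Appl.}, 16(2):228--248, 1971.

\bibitem[Kac43]{Kac}
M.~Kac.
\newblock On the average number of real roots of a random algebraic equation.
\newblock {\em Bull. Amer. Math. Soc.}, 49:314--320, 1943.

\bibitem[NV22]{NV}
O.~Nguyen and V.~Vu.
\newblock Roots of random functions: a framework for local universality.
\newblock {\em Amer. J. Math.}, 144(1):1--74, 2022.

\end{thebibliography}

\end{document}
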